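\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\Omega}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Stress concentration with Navier slip]{Optimal stress estimates for Stokes flow between nearly touching particles with Navier slip}
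\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two rigid convex particles at distance $\e$, freely suspended in a Stokes flow that obeys the Navier condition with slip length $\gamma$ on their surfaces. For all small $\e$ and $\gamma$ and all dimensions $n\ge2$, we determine the largest possible velocity gradient and stress up to constants independent of both parameters. Unlike a resistive interface in the conductivity problem, slip does not keep the field bounded. For fixed $\gamma$ the stress is of order $\e^{-1/2}$ if $n=2$, of order $(\e|\ln\e|)^{-1}$ if $n=3$, and of order $\e^{-1}$ if $n\ge4$. In the plane the velocity gradient is smallest, of order $\e^{-1/4}$, when $\gamma\sim\sqrt\e$. In three dimensions an extra logarithmic factor appears when the principal directions of the two surfaces are not aligned. The lower bounds need no symmetry. We also justify the Hocking--Vinogradova drag formula for general convex particles, uniformly in $\gamma/\e$.
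\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

In a dense suspension or a high-contrast composite, the largest stresses occur in the thin gaps between neighboring particles. For two perfect conductors at distance $\e$, the electric field grows like $\e^{-1/2}$ in two dimensions, like $(\e|\ln\e|)^{-1}$ in three, and like $\e^{-1}$ in higher dimensions; see Ammari, Kang, and Lim \cite{AKL} and Bao, Li, and Yin \cite{BLY}. The surveys \cite{Kang,DY} describe the later developments.

An imperfect interface can change this picture. Fukushima, Ji, Kang, and Li \cite{FJKL} found that interfacial resistance can keep the field between two disks bounded. Dong, Yang, and Zhu \cite{DYZ} proved boundedness for general shapes when the resistance $\gamma$ is small, and showed that it can fail when $\gamma$ is large. Dong, Li, and Zhao \cite{DLZ} then described the whole transition as $\gamma\to0$: the classical rates hold with $\e+\gamma$ in place of $\e$. Their method combines boundary estimates that are uniform in $\gamma$ with a degenerate equation obtained by averaging across the gap. For further results on resistive interfaces, see \cite{DYZ2,FJK}.

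For a viscous fluid, the counterpart of interfacial resistance is wall slip. Let $\Omega\subset\bR^n$, $n\ge2$, be a bounded connected domain containing two rigid particles $D_1$ and $D_2$, and let $\tO=\Omega\setminus\overline{D_1\cup D_2}$. We write
\[
e(u)=\tfrac12(\nabla u+\nabla u^T),\qquad \sigma=2e(u)-pI .
\]
Let $\nu$ be the outward unit normal of $\tO$, and let $\mathscr M$ be the space of rigid motions. Given a boundary velocity $\varphi\in C^2(\partial\Omega;\bR^n)$, always assumed to satisfy $\int_{\partial\Omega}\varphi\cdot\nu=0$, we seek a velocity $u$, a pressure $p$, and $W_1,W_2\in\mathscr M$ such that
\begin{equation}\label{main}
\left\{\begin{aligned}
&\Delta u=\nabla p,\quad \dv u=0 &&\text{in }\tO,\\
&(u-W_i)\cdot\nu=0,\quad u-W_i+\gamma(\sigma\nu)_{\tan}=0&&\text{on }\partial D_i,\ i=1,2,\\
&\int_{\partial D_i}\sigma\nu\cdot Z\,dS=0&&\text{for }Z\in\mathscr M,\ i=1,2,\\
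&u=\varphi&&\text{on }\partial\Omega .
\end{aligned}\right.
\end{equation}
The second line is the Navier condition with slip length $\gamma>0$. The third says that the particles are free of force and torque. The solution is the unique minimizer of
\begin{equation}\label{energy}
E=2\int_{\tO}|e(u)|^2+\frac1\gamma\sum_{i=1}^2\int_{\partial D_i}|u-W_i|^2
\end{equation}
under the constraints $\dv u=0$, $(u-W_i)\cdot\nu=0$ on $\partial D_i$, and $u=\varphi$ on $\partial\Omega$. The pressure is unique up to a constant. For smooth particles, $u$ and $p$ are smooth up to $\partial D_i$; see \cite{SS,BdV,ADN}.

Two lines of earlier work bear on \eqref{main}.
\begin{itemize}
\item[---] \emph{Pointwise estimates without slip} ($\gamma=0$). Ammari, Kang, Kim, and Yu \cite{AKKY} treated two disks. Li and Xu \cite{LX2,LX3} treated convex particles, and obtained the rates $\e^{-1/2}$ and $(\e|\ln\e|)^{-1}$ for $\nabla u$ in dimensions two and three, together with bounds for the pressure. Hillairet and Kela\"i \cite{HK} justified the lubrication approximation.
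\item[---] \emph{The drag with slip} ($\gamma>0$). Hocking \cite{Hoc} and Vinogradova \cite{Vin} computed it by formal lubrication theory. G\'erard-Varet and Hillairet \cite{GH} gave a rigorous variational analysis for a sphere approaching a wall. G\'erard-Varet, Hillairet, and Wang \cite{GHW} proved that slip permits collision in finite time, in contrast with the no-slip case \cite{Hil}.
\end{itemize}
The rigorous results with slip concern integral quantities. To our knowledge, no sharp pointwise estimate for \eqref{main} has been available, even for fixed $\gamma$. Since slip weakens the drag, and in view of \cite{FJKL,DYZ,DLZ}, it is natural to ask whether it keeps the stress bounded, and how the stress depends jointly on $\e$ and $\gamma$. We answer both questions for small $\e$ and $\gamma$ by adapting the method of \cite{DLZ} to the Stokes system.

\subsection{Main results}

Write $x=(x',x_n)$. Let $D_1^*\subset\{x_n>0\}$ and $D_2^*\subset\{x_n<0\}$ be convex domains, compactly contained in $\Omega$, that touch at the origin. Set $D_1=D_1^*+\e e_n$ and $D_2=D_2^*$. All boundaries are assumed to be $C^\infty$. Near the origin, $\partial D_1$ and $\partial D_2$ are graphs
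\[
\Gamma_1:\ x_n=\e+f_1(x'),\qquad \Gamma_2:\ x_n=f_2(x'),
\]
with $f_i(0')=0$ and $\nabla f_i(0')=0$. We assume that
\begin{equation}\label{convex}
A:=D^2(f_1-f_2)(0')\ \text{ is positive definite},
\end{equation}
and put
\[
\delta(x')=\e+f_1(x')-f_2(x'),\qquad \eta(x')=\e+|x'|^2,\qquad r(x')=\sqrt{\eta(x')} .
\]
Balls in $\bR^{n-1}$ are denoted by $\tB_t(x_0')$, and
\[
\Omega_t(x_0')=\{x: x'\in\tB_t(x_0'),\ f_2(x')<x_n<\e+f_1(x')\}.
\]
We omit the center when it is $0'$.

Set $\chi=1$ if $n=3$ and the matrices $D^2f_1(0')$ and $D^2f_2(0')$ do not commute, and $\chi=0$ otherwise. Define $\rho_T$ and $\rho_N$ by
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|ccccc}
 &n=2&n=3&n=4&n=5&n\ge6\\ \hline
\rho_T&\sqrt{\e+\gamma}&\dfrac1{|\ln(\e+\gamma)|}&1&1&1\\
\rho_N&\sqrt\e\,(\e+\gamma)&\dfrac{(\e+\gamma)|\ln(\e+\gamma)|^{\chi}}{\ln(2+\gamma/\e)}&\sqrt{\e+\gamma}&\dfrac1{|\ln(\e+\gamma)|}&1
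\end{array}
\]
These will be the sizes of the tangential and normal relative velocities of the particles. The size of the fluid velocity relative to the particles in the narrowest part of the gap will be
\[
\Theta=\Theta(\e,\gamma):=\rho_T+\rho_N/\sqrt\e .
\]

\begin{theorem}\label{upper}
Let $n\ge2$ and assume \eqref{convex}. There are $R,\gamma_0,C>0$, depending only on $\Omega$, $D_1^*$, and $D_2^*$, with the following property. For $\e,\gamma\in(0,\gamma_0)$, the solution of \eqref{main}, with a suitable additive constant in $p$, satisfies in $\Omega_R$
\begin{align*}
|\nabla u|&\le C\Big(\frac{\rho_N}{r}+\rho_T+r\Big)\Big(\frac1{\gamma+\eta}+\frac1r\Big)\|\varphi\|_{C^2(\partial\Omega)},\\
|p|&\le C\Big(\frac{\rho_N}{r}+\rho_T+r\Big)\frac1{r(\gamma+\eta)}\|\varphi\|_{C^2(\partial\Omega)},
\end{align*}
and $|\nabla u|+|p|\le C\|\varphi\|_{C^2(\partial\Omega)}$ in $\tO\setminus\Omega_R$.
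\end{theorem}

Since $r\ge\sqrt\e$ and $\Theta\ge\sqrt{\e+\gamma}$, global bounds follow at once.

\begin{corollary}\label{global}
In the setting of Theorem \ref{upper},
\[
\|\nabla u\|_{L^\infty(\tO)}\le C\Theta\Big(\frac1{\e+\gamma}+\frac1{\sqrt\e}\Big)\|\varphi\|_{C^2(\partial\Omega)},\qquad
\|\sigma\|_{L^\infty(\tO)}\le\frac{C\Theta}{\sqrt\e\,(\e+\gamma)}\|\varphi\|_{C^2(\partial\Omega)} .
\]
\end{corollary}

Both bounds are attained in every geometry, for every relative size of $\e$ and $\gamma$.

\begin{theorem}\label{lower}
Let $n\ge2$ and assume \eqref{convex}. There are $\gamma_1,c>0$, depending only on $\Omega$, $D_1^*$, and $D_2^*$, with the following property. For all $\e,\gamma\in(0,\gamma_1)$ there is $\varphi$ with $\|\varphi\|_{C^2(\partial\Omega)}\le1$ for which the solution of \eqref{main} satisfies
\[
\|\nabla u\|_{L^\infty(\tO)}\ge c\,\Theta\Big(\frac1{\e+\gamma}+\frac1{\sqrt\e}\Big),\qquad
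\inf_{q\in\bR}\|\sigma+qI\|_{L^\infty(\tO)}\ge\frac{c\,\Theta}{\sqrt\e\,(\e+\gamma)} .
\]
\end{theorem}

\begin{remark}
For $n=2$ the optimal rates for $\nabla u$ and $\sigma$ are, respectively,
\[
\frac1{\sqrt{\e+\gamma}}+\sqrt{1+\frac\gamma\e}\qquad\text{and}\qquad\frac1{\sqrt{\e(\e+\gamma)}} .
\]
The first is not monotone in $\gamma$. Its smallest order, $\e^{-1/4}$, occurs at $\gamma\sim\sqrt\e$. For $n=3$ the optimal rate for $\sigma$ is
\[
\frac1{\sqrt\e\,(\e+\gamma)|\ln(\e+\gamma)|}+\frac{|\ln(\e+\gamma)|^\chi}{\e\ln(2+\gamma/\e)} .
\]
The factor $|\ln(\e+\gamma)|^\chi$ arises because twisting two misaligned surfaces about their common normal produces a large normal force. For fixed $\gamma$ and any $n$, both $\nabla u$ and $\sigma$ blow up at exactly the rates for perfect conductors recalled above.
\end{remark}

The proofs also give the leading term of the drag. The formula below is the one derived formally in \cite{Hoc,Vin}.

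\begin{theorem}\label{drag}
Let $n=3$ and $\varphi=0$. Suppose that equal and opposite external loads act on the particles, as in \eqref{load} below, so that $W_1-W_2=e_3$. Then, as $\e+\gamma\to0$,
\[
\int_{\partial D_1}\sigma\nu\cdot e_3\,dS=\frac{4\pi}{\gamma\,\tr A\,\sqrt{\det A}}\Big[\Big(1+\frac{\e}{6\gamma}\Big)\ln\Big(1+\frac{6\gamma}\e\Big)-1\Big]\big(1+O(\sqrt{\e+\gamma})\big).
\]
\end{theorem}

We take three ideas from \cite{DLZ}. The first is to differentiate tangentially, so that the boundary term of order $1/\gamma$ keeps its favorable sign. The second is to distinguish between $\gamma<\eta$ and $\gamma\ge\eta$. The third, which goes back to \cite{DLY}, is to average across the gap, estimate the resulting degenerate equation, and absorb the error. In \cite{DLZ} that equation has a large zeroth-order term, which forces decay. Here there is no such term. We obtain instead the Reynolds equation for the pressure, with the mobility $\delta^2(\delta+6\gamma)/12$ of lubrication theory \cite{Hoc}. Slip regularizes only one of its three factors, and this is why the stress remains singular.

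Section \ref{sec2} contains the regularity estimates, and Section \ref{sec3} treats the reduced equation. In Section \ref{sec4} we combine them to bound the flow in the gap in terms of the relative motion of the particles. That motion is estimated in Section \ref{sec5}, which proves Theorem \ref{upper}. Theorem \ref{lower} is proved in Section \ref{sec6} by reciprocity and unique continuation, and Theorem \ref{drag} in Appendix \ref{appA}.

\section{Regularity estimates independent of the slip length}\label{sec2}

For later use we allow external loads. Let $\ell$ be a linear functional on $\mathscr M$. From now on, $(u,p,W_1,W_2)$ solves \eqref{main} with the third line replaced by
\begin{equation}\label{load}
\int_{\partial D_1}\sigma\nu\cdot Z\,dS=\ell(Z)=-\int_{\partial D_2}\sigma\nu\cdot Z\,dS,\qquad Z\in\mathscr M .
\end{equation}
This solution minimizes $E-2\ell(W_1-W_2)$. We fix $R_0\le1/10$ such that the graph representation and $\delta\sim\eta$ hold for $|x'|\le4R_0$, and we assume $\e\le R_0^2$ and $\gamma\le1$. Constants, including those in $\lesssim$, $\sim$, and $O(\cdot)$, never depend on $\e$, $\gamma$, the point, or the solution.

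We write the relative motion $W=W_1-W_2$ as
\[
W(x)=(W',W_n)=(a+Bx'+x_n\beta,\ V-\beta\cdot x'),
\]
where $V\in\bR$, $a,\beta\in\bR^{n-1}$, and $B$ is skew-symmetric. We call $B$ the twist; it vanishes if $n=2$. Put
\[
T=|a|+|\beta|,\qquad |W|=|V|+T+|B|,\qquad [W]=|V|/r+T+r|B| .
\]
For another rigid motion $Z$ we write $V_Z$, $T_Z$, $B_Z$, and $[Z]$. When a rigid motion is regarded as a function of $x'$, it is evaluated on $\Gamma_1$. Thus $|W'|+|W_n|/r\lesssim[W]$.

\emph{In the narrow region we work with $u-W_2$, which we still denote by $u=(u',u_n)$.} Let $\nabla'=\nabla_{x'}$ and
\[
\bar u(x')=\frac1\delta\int_{f_2}^{\e+f_1}u'\,dx_n,\qquad P(x')=p(x',f_2(x')),\qquad\tau=\partial_nu'+\nabla'u_n .
\]
On either graph let $f$ be the corresponding $f_i$, and set $N=(-\nabla f,1)$ and $t_j=e_j+\partial_jf\,e_n$ for $j<n$. The tangential boundary conditions read
\begin{equation}\label{bc}
(u-W)\cdot t_j=-\frac{\gamma}{|N|}\sigma N\cdot t_j\ \text{ on }\Gamma_1,\qquad u\cdot t_j=\frac\gamma{|N|}\sigma N\cdot t_j\ \text{ on }\Gamma_2,
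\end{equation}
where
\begin{equation}\label{shear}
\sigma N\cdot t_j=\tau_j-2\sum_{k<n}e_{jk}(u)\partial_kf+(2\partial_nu_n-\tau\cdot\nabla f)\partial_jf .
\end{equation}
In the products $W\cdot N$ and $Z\cdot N$, the vector $N$ always refers to $\Gamma_1$.

We measure the local velocity by means of the energy. With $r$ and $\eta$ evaluated at $x_0'$, define
\begin{equation}\label{defU}
\cU(x_0')^2=[W]^2+\frac{\eta+\gamma}{r^{n-1}}\Big(\int_{\Omega_{r/2}(x_0')}|\nabla u|^2+\frac1\gamma\int_{\Gamma_1}|u-W|^2+\frac1\gamma\int_{\Gamma_2}|u|^2\Big),
\end{equation}
where the surface integrals are restricted to $x'\in\tB_{r/2}(x_0')$. Finally, let
\[
\mu=\frac{\eta}{\eta+\gamma},\qquad \cU^\flat=\mu\,\cU+r|\nabla\bar u|+r^2|\nabla^2\bar u| .
\]

\begin{prop}\label{local}
In $\overline{\Omega_{R_0}}$ we have
\begin{gather}
|u'|+|u_n|/r+|\nabla'u_n|+(\eta+\gamma)|\partial_nu'|+\eta(\eta+\gamma)|\nabla P|+\cU^\flat\lesssim\cU,\label{loc1}\\
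r|\nabla'u'|+r^2|\nabla'^2u'|+r|p-P|+r^2|\nabla'p-\nabla P|\lesssim\cU^\flat.\label{loc2}
\end{gather}
\end{prop}

\subsection{Tangential derivatives}

Fix $x_0'$ with $|x_0'|\le R_0$. In this subsection and the next, $r$, $\mu$, $[W]$, and $\cU$ denote the values at $x_0'$. Put $b=r^2/\gamma$, so that $\mu=b/(1+b)$ and $r^2\le2\mu$. Since $\sqrt\eta$ is $1$-Lipschitz, $\eta\sim r^2$ on $\tB_{r/2}(x_0')$. The substitution
\[
x'=x_0'+ry,\qquad x_n=f_2(x')+z\delta(x')
\]
identifies $\Omega_{tr}(x_0')$ with $\cQ_t=\{|y|<t,\ 0<z<1\}$. We call a function on $\cQ_{1/2}$ \emph{tame} if it and each of its derivatives are bounded independently of $\e$, $\gamma$, and $x_0'$. The functions $H=\delta/r^2$, $1/H$, and $G=(\nabla f_2+z\nabla\delta)/r$ are tame. We have
\[
\partial_{x_n}=r^{-2}Y_n,\quad\partial_{x_j}=r^{-1}Y_j,\qquad\text{where}\quad Y_n=H^{-1}\partial_z,\quad Y_j=\partial_{y_j}-G_jY_n\quad(j<n).
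\]

To preserve the divergence and the normal boundary condition, we transform a vector field $\phi(x)$ by the usual Piola rule
\[
\phi^\sharp=(H\phi',\ \phi_n/r-G\cdot\phi').
\]
Since $\partial_zG=\nabla_yH$, we get $\dv_{y,z}\phi^\sharp=rH\dv_x\phi$. On the faces $z=0,1$ we have $\phi^\sharp_n=\phi\cdot N/r$. For a field $\psi(y,z)$ put
\[
J\psi=(\partial_z\psi',\ r\nabla_y\psi',\ r\psi',\ r\partial_z\psi_n,\ r^2\nabla_y\psi_n),\qquad
\tn{\psi}_t^2=\int_{\cQ_t}|J\psi|^2+b\sum_{j=0}^1\int_{|y|<t}|\psi'(y,j)|^2dy .
\]
We omit $t$ when it equals $1/2$. By the chain rule, $r^2\nabla_x\phi$ is a linear function of $J\phi^\sharp$ with tame coefficients. Conversely, $|J\phi^\sharp|\lesssim r^2|\nabla_x\phi|+r|\phi'|$ and $|\partial_z(\phi^\sharp)'|\lesssim r^2|\nabla_x\phi|$. Integration in $z$ gives
\begin{equation}\label{poin}
\mu\int_{\cQ_t}|\psi'|^2\lesssim\int_{\cQ_t}|\partial_z\psi'|^2+b\int_{|y|<t}|\psi'(y,0)|^2dy .
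\end{equation}

Call $\psi$ a \emph{test field} if it vanishes near $|y|=1/2$ and $\psi_n=0$ on both faces. After multiplication by $r^{3-n}$, the form $2\int e(\phi):e(\tilde\phi)+\gamma^{-1}\int_{\Gamma_1\cup\Gamma_2}\phi\cdot\tilde\phi$ on tangent fields becomes
\[
\mathfrak B(\psi,\tilde\psi)=\int\mathbb AJ\psi\cdot J\tilde\psi+b\sum_{j=0}^1\int_{z=j}\mathbb B_j\psi'\cdot\tilde\psi' .
\]
Here $\mathbb A$ and $\mathbb B_j$ are tame and symmetric, and $\mathbb B_j$ is uniformly positive definite. If $\phi^\sharp$ is a test field, integration by parts yields
\[
\int|\nabla\phi|^2=2\int|e(\phi)|^2-\int(\dv\phi)^2+\int_{\Gamma_1\cup\Gamma_2}\phi\cdot(\phi\cdot\nabla)\nu\le2\int|e(\phi)|^2+\frac C\gamma\int_{\Gamma_1\cup\Gamma_2}|\phi|^2 .
\]
Together with \eqref{poin} and $r^2\le2\mu$, this shows that
\begin{equation}\label{coer}
\tn\psi^2\lesssim\mathfrak B(\psi,\psi)\qquad\text{for all test fields }\psi .
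\end{equation}

Next we remove the boundary data. Let $g(y)=W\cdot N/r$, and let $k(y)$ be the solution of $\dv_yk=-g$ obtained by integrating in $y_1$. All $y$-derivatives of $g$, $k$, and $W'$ are $O([W])$. Define
\[
\zeta'=\begin{cases}k&\text{if }b\le1,\\ zHW'+6z(1-z)\big(k-\tfrac12HW'\big)&\text{if }b>1,\end{cases}
\qquad\zeta_n=-\int_0^z\dv_y\zeta'\,dz .
\]
In both cases $\int_0^1\zeta'dz=k$. Hence $v:=u^\sharp-\zeta$ is divergence free, and $v_n=0$ on both faces. Put $d_0=\zeta'|_{z=0}$ and $d_1=\zeta'|_{z=1}-HW'$. If $b\le1$, then $\partial_z\zeta'=0$ and $b\sim\mu$. If $b>1$, then $d_0=d_1=0$ and $\mu\sim1$. In either case,
\begin{equation}\label{lift}
|J\partial_y^\alpha\zeta|+\sqrt b\,|\partial_y^\alpha d_j|\le C_\alpha\sqrt\mu\,[W] .
\end{equation}
With $\pi=r^3p$, every test field $\psi$ satisfies
\begin{equation}\label{weak}
\mathfrak B(v,\psi)-\int\pi\dv\psi=-\int\mathbb AJ\zeta\cdot J\psi-b\sum_{j=0}^1\int_{z=j}\mathbb B_jd_j\cdot\psi' .
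\end{equation}

\begin{lemma}\label{tang}
For every multi-index $\alpha$, we have $\tn{\partial_y^\alpha v}_{1/4}+\|\partial_y^\alpha\nabla_y\pi\|_{L^2(\cQ_{1/4})}\le C_\alpha\sqrt\mu\,\cU$.
\end{lemma}

\begin{proof}
Write $v_\alpha=\partial_y^\alpha v$, $\pi_\alpha=\partial_y^\alpha\pi$, and $t_l=1/4+2^{-l-2}$. We prove by induction on $l=|\alpha|$ that $\tn{v_\alpha}_{t_l}\le C_\alpha\sqrt\mu\,\cU$. For $l=0$ this follows from \eqref{defU}, \eqref{poin}, and \eqref{lift}.

Let $l\ge1$. Differentiate \eqref{weak}, and use \eqref{lift} and the induction hypothesis. For test fields supported in $|y|<t_{l-1}$ we obtain
\begin{equation}\label{weakk}
\Big|\mathfrak B(v_{\tilde\alpha},\psi)-\int\pi_{\tilde\alpha}\dv\psi\Big|\lesssim\sqrt\mu\,\cU\,\tn\psi,\qquad|\tilde\alpha|\le l .
\end{equation}
Let $\xi(y)$ be a cut-off supported in $|y|<t_{l-1}$ and equal to $1$ for $|y|\le t_l$. We take $\tilde\alpha=\alpha$ and $\psi=\xi^2v_\alpha$. The commutator $X=J(\xi v_\alpha)-\xi Jv_\alpha$ satisfies $|X|\lesssim|\nabla\xi|(r|v_\alpha'|+r^2|(v_\alpha)_n|)$. The induction hypothesis therefore gives $\|X\|_{L^2}\lesssim\sqrt\mu\,\cU$. Moreover,
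\[
\mathfrak B(v_\alpha,\xi^2v_\alpha)=\mathfrak B(\xi v_\alpha,\xi v_\alpha)-\int\mathbb AX\cdot X,\qquad\tn{\xi^2v_\alpha}\lesssim\tn{\xi v_\alpha}+\|X\|_{L^2}.
\]

It remains to treat the pressure. Let $\vartheta=\dv(\xi^2v_\alpha)=2\nabla\xi\cdot(\xi v_\alpha')$, and write $\partial_y^\alpha=\partial_{y_i}\partial_y^{\tilde\alpha}$ with $|\tilde\alpha|=l-1$. The horizontal field $\vartheta e_i$ is a test field, and $\tn{\vartheta e_i}\lesssim\tn{\xi v_\alpha}$. Using it in \eqref{weakk} at order $l-1$, we find
\[
\Big|\int\pi_\alpha\vartheta\Big|=\Big|\int\pi_{\tilde\alpha}\dv(\vartheta e_i)\Big|\lesssim\sqrt\mu\,\cU\,\tn{\xi v_\alpha}.
\]
Now \eqref{coer} gives $\tn{\xi v_\alpha}^2\lesssim\mu\,\cU^2+\sqrt\mu\,\cU\,\tn{\xi v_\alpha}$, which completes the induction.

Finally, taking $\psi\in H_0^1(\cQ_{1/4})$ in \eqref{weakk} shows that $\|\nabla_{y,z}\pi_\alpha\|_{H^{-1}(\cQ_{1/4})}\le C_\alpha\sqrt\mu\,\cU$ for all $\alpha$. The pressure bound follows from the Ne\v cas inequality $\|h\|_{L^2}\lesssim\|h\|_{H^{-1}}+\|\nabla h\|_{H^{-1}}$ on the fixed domain $\cQ_{1/4}$.
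\end{proof}

\subsection{Proof of Proposition \ref{local}}

\begin{proof}
In this proof, $h=O_2(\Lambda)$ means that $\|\partial_y^\alpha h\|_{L^2(\cQ_{1/4})}\le C_\alpha\Lambda$ for all $\alpha$. The notation $O_\infty(\Lambda)$ has the same meaning with the supremum norm. By the Sobolev inequality, if $h$ and $Y_nh$ are $O_2(\Lambda)$, then $h=O_\infty(\Lambda)$. Put $\hat u=u_n/r$ and $Y'=(Y_1,\dots,Y_{n-1})$. The operators $Y_j$ commute, and the Stokes system reads
\begin{equation}\label{strong}
Y_n^2u'+r^2\sum_{j<n}Y_j^2u'=Y'\pi,\qquad Y_n\pi=r^2\Big(Y_n^2\hat u+r^2\sum_{j<n}Y_j^2\hat u\Big),\qquad Y_n\hat u=-Y'\cdot u' .
\end{equation}

\textbf{Step 1. Normal derivatives.} We use Lemma \ref{tang}, \eqref{poin}, and $v_n=-\int_0^z\dv_yv'$. They show that $u'$, $\hat u$, $Y_nu'$, $Y_n\hat u$, and $\nabla_y\pi$ are $O_2(\cU)$. Let $\mathcal E$ stand for any linear combination, with tame coefficients, of the first four functions and their $y$-derivatives. With $\lambda=1+r^2|G|^2$, the equations \eqref{strong} give, in turn,
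\[
Y_n^2\hat u=G\cdot Y_n^2u'+\mathcal E,\qquad Y_n\pi=r^2\lambda\,G\cdot Y_n^2u'+r^2\mathcal E,\qquad\lambda(I+r^2G\otimes G)Y_n^2u'=\nabla_y\pi+r^2\mathcal E .
\]
Hence $Y_n^2u'$, $Y_n^2\hat u$, and $r^{-2}Y_n\pi$ are $O_2(\cU)$. It follows that the five functions listed above are $O_\infty(\cU)$. By the same three identities, so are $Y_n^2u'$, $Y_n^2\hat u$, and $r^{-2}Y_n\pi$. In particular,
\begin{equation}\label{hydro}
Y_n^2u'=\nabla_y\pi(y,0)+O_\infty(r^2\cU).
\end{equation}

\textbf{Step 2. A gain of the factor $\mu$.} We claim that
\begin{equation}\label{gain}
Y_nu',\quad Y_n^2u',\quad\nabla_y\pi(y,0),\quad r^{-2}Y_n\pi\quad\text{are }O_\infty(\mu\,\cU).
\end{equation}
If $b>1$, this is Step 1. Suppose $b\le1$. By \eqref{shear} and Step 1, $\sigma N\cdot t_j=r^{-2}Y_nu_j+O_\infty(\cU)$ on both faces. Hence \eqref{bc} gives $Y_nu'=O_\infty((b+r^2)\cU)=O_\infty(\mu\,\cU)$ there. Integrating \eqref{hydro} over $0<z<1$ proves the claim for $\nabla_y\pi(y,0)$. It then follows for $Y_n^2u'$ by \eqref{hydro}, and for $Y_nu'$ by integration. Finally, $Y_n^2\hat u=-Y'\cdot Y_nu'=O_\infty(\mu\,\cU)$, so the second equation in \eqref{strong} gives the claim for $Y_n\pi$.

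\textbf{Step 3. Conclusion.} Since $\bar u=\int_0^1u'dz$, we have $\bar u=O_\infty(\cU)$ and $u'-\bar u=O_\infty(\mu\,\cU)$. By \eqref{gain},
\[
Y_ju'=\partial_{y_j}\bar u+O(\mu\,\cU),\qquad Y_iY_ju'=\partial_{y_i}\partial_{y_j}\bar u+O(\mu\,\cU)\qquad(i,j<n).
\]
Also, $\pi-\pi(y,0)$ and $Y'\pi-\nabla_y\pi(y,0)$ are $O(r^2\mu\,\cU)$. Setting $y=0$ and returning to the variables $x$ gives \eqref{loc1} and \eqref{loc2}.
\end{proof}

\subsection{Estimates away from the narrow region}

For $0<t\le R_0$, let $\cO_t=\tO\setminus\overline{\Omega_t}$. For fixed $t$ this is a connected Lipschitz domain, uniformly for small $\e$. Let $E(\cO_t)$ be the part of the energy \eqref{energy} carried by $\overline{\cO_t}$. Given $R\le R_0$, set
\[
M=\|\varphi\|_{C^2(\partial\Omega)}+E(\cO_{R/10})^{1/2},
\]
and normalize $p$ to have mean zero in $\cO_{R/10}$.

\begin{lemma}\label{outer}
If $\e$ is small, depending on $R$, then
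\[
|W_1|+|W_2|+\|u\|_{C^{1,1/2}(\cO_{R/5})}+\|p\|_{C^{1/2}(\cO_{R/5})}\le C_RM .
\]
If $\ell=0$, then $M\lesssim\|\varphi\|_{C^2(\partial\Omega)}$.
\end{lemma}

\begin{proof}
The Korn and Ne\v cas inequalities in $\cO_{R/10}$ bound $\|u\|_{H^1}+\|p\|_{L^2}$ there by $C_RM$. The trace inequality and the boundary term in $E$ then bound $W_1$ and $W_2$. In the interior and near $\partial\Omega$ we use the local $W^{2,q}$ estimates for the Stokes system with Dirichlet data \cite[Chapter IV]{Galdi}.

Near a point of $\partial D_i\cap\overline{\cO_{R/5}}$, rotate the coordinates so that the fluid occupies $\{x_n>f(x')\}$. We repeat the proof of Lemma \ref{tang} for $u-W_i$ on a cylinder of fixed size, with $r=H=\mu=1$, $b=1/\gamma$, $G=\nabla f$, $\zeta=0$, and $C_RM$ in place of $\cU$. There is now only the face $z=0$. We therefore let $\xi$ depend on $z$ as well, and we add $\psi_n$ to the list $J\psi$. The function $\vartheta=2\nabla\xi\cdot(\xi v_\alpha)$ still satisfies $\tn{\vartheta e_i}\lesssim\tn{\xi v_\alpha}$, because $(v_\alpha)_n=0$ on $z=0$. Step 1 above then bounds $u$ in $C^2$ and $\nabla p$ in $L^\infty$.

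If $\ell=0$, compare $u$ with a fixed divergence-free extension of $\varphi$ that vanishes near the particles. This gives $E\lesssim\|\varphi\|^2_{C^2(\partial\Omega)}$.
\end{proof}

\section{Estimates for the reduced equation}\label{sec3}

Let
\[
\mathsf m(t)=\frac{t^2(t+6\gamma)}{12},\qquad m(x')=\mathsf m(\delta(x'))\sim\eta^2(\eta+\gamma).
\]
We call $w$ a \emph{weight} if $w=c_1/r+c_2+c_3\sqrt{\eta+\gamma}$ with constants $c_i\ge0$. As functions of $r$,
\begin{equation}\label{mono}
rw\ \text{ is nondecreasing},\qquad w/(\eta+\gamma)\ \text{ is nonincreasing}.
\end{equation}
The following estimate plays the role of \cite[Section 3.2]{DLZ}. As there, the proof combines a decomposition into shells with a barrier.

\begin{prop}\label{reyn}
There is $R_1\in(0,R_0]$ with the following property. Let $R\le R_1$ and $\e\le R^2$, and let $w$ be a weight. Suppose that $Q\in H_0^1(\tB_R)$ solves
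\[
\dv(m\nabla Q)=S+\dv F,\qquad\text{where }|S|\le rw,\quad|F|\le\eta w .
\]
Then, with $\Pi=w/(r(\eta+\gamma))$, at every $x_0'\in\tB_R$ we have
\[
|Q|+\Big(r^{3-n}\int_{\tB_{r/2}(x_0')\cap\tB_R}|\nabla Q|^2\Big)^{1/2}\le C\,\Pi ,
\]
where $C$ is independent of $R$ and $w$.
\end{prop}

\begin{proof}
For $j=2,3$ we have $\dv(\eta^{j-1}x')\ge\eta^{j-1}$. Multiply by $h^2$, integrate by parts, and use $m\sim\eta^3+\gamma\eta^2$. This gives the Hardy inequality
\begin{equation}\label{hardy}
\int_{\tB_R}\frac m\eta h^2\lesssim\int_{\tB_R}m|\nabla h|^2,\qquad h\in H^1_0(\tB_R).
\end{equation}
Our barrier is
\[
\Phi(x')=\int_{\delta(x')}^\infty\frac{t^{-1/4}}{\mathsf m(t)}\,dt\sim\frac1{r^{5/2}(\eta+\gamma)} .
\]
In $\tB_{R_1}$ we have $\Delta\delta=\tr A+O(R_1)$ and $|\nabla\delta|^2\le(2\tr A+O(R_1))\delta$. Hence, for small $R_1$,
\[
\dv(m\nabla\Phi)=-\delta^{-1/4}\Big(\Delta\delta-\frac{|\nabla\delta|^2}{4\delta}\Big)\le0 .
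\]

Let $r_k=2^k\sqrt\e$ and $\Sigma_k=\{r_k\le r<2r_k\}\cap\tB_R$ for $k\ge0$. Write $Q=\sum_kQ_k$, where $Q_k\in H_0^1(\tB_R)$ has the data $S\mathbf 1_{\Sigma_k}$ and $F\mathbf 1_{\Sigma_k}$. Let $w_k$ and $\Pi_k$ be the values of $w$ and $\Pi$ at $r=r_k$. Testing with $Q_k$ and using \eqref{hardy}, we get
\[
\int_{\tB_R}\frac m\eta Q_k^2\lesssim\int_{\Sigma_k}\frac{\eta S^2+|F|^2}m\lesssim\Pi_k^2\int_{\Sigma_k}\frac m\eta .
\]
On $\{r_k/4\le r\le8r_k\}$ the coefficient $m$ is comparable to a constant. The local boundedness estimates \cite[Theorems 8.17 and 8.25]{GT}, rescaled, therefore give $|Q_k|\lesssim\Pi_k$ on $\{r_k/2\le r\le4r_k\}\cap\tB_R$. By the maximum principle, the same bound holds for $r\le r_k/2$. For $r\ge4r_k$, comparison with $\Phi$ and \eqref{mono} give
\[
|Q_k|\lesssim r_k^{3/2}w_k\,\Phi\lesssim(r_k/r)^{1/2}\,\Pi .
\]
For $r\le4r_k$, \eqref{mono} gives $\Pi_k\lesssim(r/r_k)\Pi$. Summing over $k$, we obtain $|Q|\lesssim\Pi$. The gradient bound follows from the Caccioppoli inequality.
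\end{proof}

\section{Gradient and pressure estimates in the narrow region}\label{sec4}

We now bound the flow in the gap in terms of $V$, $T$, and the outer quantity $M$.

\begin{theorem}\label{neck}
There are $R,\gamma_0>0$ such that the following holds for $\e,\gamma\in(0,\gamma_0)$ and every load $\ell$. With
\begin{equation}\label{defw}
w=|V|/r+T+M\sqrt{\eta+\gamma},
\end{equation}
we have, in $\overline{\Omega_R}$,
\[
\cU\lesssim w,\qquad|\nabla u|\lesssim w\Big(\frac1{\eta+\gamma}+\frac1r\Big),\qquad|P|+|p|+|\sigma|\lesssim\frac w{r(\eta+\gamma)} .
\]
\end{theorem}

\subsection{The equation for the pressure}

For $Z\in\mathscr M$, define
\[
S_Z=Z\cdot N+\tfrac12\dv(\delta Z'),\qquad\text{so that}\quad|S_Z|\lesssim r[Z].
\]

\begin{lemma}\label{reduce}
For $|x'|\le R_0$,
\begin{gather}
\tau=\frac{W'}{\delta+2\gamma}+\Big(x_n-f_2-\frac\delta2\Big)\nabla P+O(\cU^\flat),\label{tau}\\
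\delta\bar u=\tfrac12\delta W'-m\nabla P+F,\qquad|F|\lesssim\eta(\eta+\gamma)\,\cU^\flat,\label{flux}\\
\dv(m\nabla P)=S_W+\dv F.\label{reynolds}
\end{gather}
Moreover, on $\Gamma_1$, every $Z\in\mathscr M$ satisfies
\begin{equation}\label{traction}
\sigma N\cdot Z=-P\,Z\cdot N+\Big(\frac{W'}{\delta+2\gamma}+\frac\delta2\nabla P\Big)\cdot Z'+O(\cU^\flat[Z]).
\end{equation}
\end{lemma}

\begin{proof}
By Proposition \ref{local}, $\eta|\tau|\lesssim\mu\,\cU\le\cU^\flat$. Note also that $\eta\,\cU\le(\eta+\gamma)\cU^\flat$. The horizontal momentum equations and \eqref{loc2} give
\[
\partial_n\tau_j=\partial_jp-2\sum_{k<n}\partial_ke_{jk}(u)=\partial_jP+O(\cU^\flat/\eta).
\]
Let $h=x_n-f_2$, and let $\tau_0(x')$ be the value of $\tau$ at $h=\delta/2$. Then $\tau=\tau_0+(h-\delta/2)\nabla P+O(\cU^\flat)$.

By \eqref{shear}, $|N|^{-1}\sigma N\cdot t_j=\tau_j+O(\cU^\flat)$. Thus \eqref{bc} gives $u'=\gamma\tau$ on $\Gamma_2$ and $u'=W'-\gamma\tau$ on $\Gamma_1$, with errors $O((\eta+\gamma)\cU^\flat)$. Since $\partial_nu'=\tau+O(\cU)$, integration from $\Gamma_2$ yields
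\[
u'=(h+\gamma)\tau_0+\tfrac12(h^2-\delta h-\gamma\delta)\nabla P+O((\eta+\gamma)\cU^\flat).
\]
The condition on $\Gamma_1$ now says that $(\delta+2\gamma)\tau_0=W'+O((\eta+\gamma)\cU^\flat)$. This proves \eqref{tau}, and integration in $h$ proves \eqref{flux}. Integrating $\dv u=0$ across the gap gives the exact identity
\begin{equation}\label{mass}
\dv(\delta\bar u)=-W\cdot N,
\end{equation}
and \eqref{reynolds} follows. Finally, on $\Gamma_1$,
\[
\sigma N\cdot Z=-p\,Z\cdot N+\tau\cdot Z'+O\big(r|\nabla'u'||Z'|+(|\nabla'u'|+r|\tau|)|Z_n|\big).
\]
Together with \eqref{loc2} and \eqref{tau}, this proves \eqref{traction}.
\end{proof}

\subsection{Proof of Theorem \ref{neck}}

\begin{proof}
Let $R\le R_1$, and let $\e\le R^2/100$ be so small that Lemma \ref{outer} applies. In this proof only the constants denoted by $C_R$ depend on $R$. If $M=0$, then $u=0$ by analyticity, so we assume $M>0$. Then $\mathcal N=\sup_{\tB_R}\cU/w$ is finite. By Lemma \ref{outer}, $[W]\le C_Rw$ everywhere, and $\cU\le C_Rw$ for $R/2\le|x'|\le R$.

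By Proposition \ref{local}, $|\nabla u|\lesssim|\tau|+\cU/r$. By \eqref{bc} and \eqref{shear}, the slip velocities $u-W$ on $\Gamma_1$ and $u$ on $\Gamma_2$ are $O(\gamma(|\tau|+\cU))$. We insert these bounds and \eqref{tau} into \eqref{defU}. At a point $x_0'\in\tB_{R/2}$ this gives
\begin{equation}\label{back}
\cU\lesssim[W]+\eta(\eta+\gamma)\Big(r^{1-n}\int_{\tB_{r/2}(x_0')}|\nabla P|^2\Big)^{1/2}+\sqrt{\eta+\gamma}\;\mathcal Nw .
\end{equation}
Here we used that $\tB_{3r/4}(x_0')\subset\tB_R$, and that $\eta$ and $w$ are comparable to constants on this ball.

Let $P_0$ solve $\dv(m\nabla P_0)=0$ in $\tB_R$ with $P_0=P$ on $\partial\tB_R$. By Lemma \ref{outer} and the maximum principle,
\begin{equation}\label{P0}
|P_0|\le C_RM .
\end{equation}
The function $P-P_0\in H_0^1(\tB_R)$ solves \eqref{reynolds}, with $|S_W|\le C_Rrw$ and $|F|\lesssim(R^2+\gamma)\mathcal N\eta w$. Apply Proposition \ref{reyn} to $P-P_0$ and the Caccioppoli inequality to $P_0$. For $x_0'\in\tB_{R/2}$ we get
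\begin{equation}\label{Pbound}
|P|+\Big(r^{3-n}\int_{\tB_{r/2}(x_0')}|\nabla P|^2\Big)^{1/2}\le\big(C_R+C(R^2+\gamma)\mathcal N\big)\frac w{r(\eta+\gamma)} .
\end{equation}
Combining \eqref{back} and \eqref{Pbound}, we arrive at
\[
\mathcal N\le C_R+C\sqrt{R^2+\gamma}\;\mathcal N .
\]
Choose $R$, and then $\gamma_0$, so that $C\sqrt{R^2+\gamma_0}\le1/2$. Then $\mathcal N\le2C_R$. The remaining bounds follow from Proposition \ref{local}, \eqref{Pbound}, and, for $|x'|\ge R/2$, Lemma \ref{outer}.
\end{proof}

From now on $R$ is fixed, and constants may depend on it. In particular, $|W|\lesssim M$.

\section{Proof of Theorem \ref{upper}}\label{sec5}

It remains to estimate the relative motion of the particles.

\begin{prop}\label{motion}
If $\ell=0$ and $\e,\gamma$ are sufficiently small, then $T\lesssim\rho_TM$ and $|V|\lesssim\rho_NM$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{upper}]
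By Lemma \ref{outer}, $M+|W_2|\lesssim\|\varphi\|_{C^2(\partial\Omega)}$, and the estimate outside $\Omega_R$ holds. Since $\sqrt{\eta+\gamma}\lesssim r+\rho_T$, Proposition \ref{motion} gives $w\lesssim(\rho_N/r+\rho_T+r)M$. The estimates in $\Omega_R$ now follow from Theorem \ref{neck}.
\end{proof}

\subsection{The reduced resistance form}

In the rest of the paper, integrals in $x'$ are over $\tB_R$ unless stated otherwise. Set
\[
R_T=\int\frac{dx'}{\eta+\gamma},\qquad R_N=\int\frac{dx'}{\eta(\eta+\gamma)},\qquad L_k=\int\frac{dx'}{r^k}\quad(k=1,2).
\]
Integration in polar coordinates shows that
\begin{equation}\label{sizes}
\rho_T\sim1/R_T,\qquad\rho_N\sim R_T^{\chi}/R_N,\qquad(R_T+L_1)^2R_T\lesssim R_N .
\end{equation}
For the last inequality, note that $L_1\lesssim|\ln\e|$ if $n=2$ and $L_1\lesssim1$ if $n\ge3$. Splitting the integral at $\eta=\theta$, we also get
\begin{equation}\label{L2}
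L_2\le(\theta+\gamma)R_N+C/\theta\qquad\text{for every }\theta>0 .
\end{equation}

For $Z\in\mathscr M$, let $P_Z\in H_0^1(\tB_R)$ solve $\dv(m\nabla P_Z)=S_Z$. Define the symmetric form
\[
\cR(W,Z)=\int m\nabla P_W\cdot\nabla P_Z+\int\frac{W'\cdot Z'}{\delta+2\gamma}=-\int S_WP_Z+\int\frac{W'\cdot Z'}{\delta+2\gamma} .
\]
Let $K=\frac12D^2(f_1+f_2)(0')$ and $s=-\beta-Ka$, so that $T\sim|a|+|s|$. We have $S_W=W_n-\frac12W'\cdot\nabla(f_1+f_2)+\frac12\delta\,\beta\cdot\nabla f_1$. Taylor's formula therefore gives
\begin{equation}\label{source}
S_W=V+s\cdot x'-Bx'\cdot Kx'+O(\eta T+r^3|B|).
\end{equation}

\begin{lemma}\label{form}
Write $W\in\mathscr M$ as $W=W^0+W^t$, where $W^t=(Bx',0)$.
\begin{enumerate}
\item[(1)] $\cR(W^0,W^0)\ge c(R_NV^2+R_TT^2)-CT^2$.
\item[(2)] $|\cR(W^t,W^0)|\lesssim|B|(R_T|V|+T)$.
\item[(3)] We have $\kappa:=\cR(e_n,e_n)\sim R_N$ and
\[
\cR(W,e_n)=\kappa V-\mathfrak c(B)+O(R_TT+|B|),
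\]
where $\mathfrak c=0$ if $\chi=0$, and $|\mathfrak c(B)|\sim R_T|B|$ if $\chi=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\xi\ge0$ be a radial cut-off in $\tB_R$ that equals $1$ on $\tB_{R/2}$. Put
\[
h=\xi\,\frac{V+s\cdot x'}{\eta(\eta+\gamma)},\qquad X=R_NV^2+R_T|s|^2 .
\]
Then $\int m|\nabla h|^2\lesssim X$. Also $\int(V+s\cdot x')h\gtrsim X$, because the mixed term is odd. By the Cauchy--Schwarz inequality, $\int\eta|h|\lesssim\sqrt X$. Hence \eqref{source} gives
\[
cX-CT\sqrt X\le\int S_{W^0}h=-\int m\nabla P_{W^0}\cdot\nabla h\lesssim\sqrt X\Big(\int m|\nabla P_{W^0}|^2\Big)^{1/2}.
\]
Thus $\int m|\nabla P_{W^0}|^2\ge cX-CT^2$. Since $(W^0)'=a+O(\eta T)$, the second integral in $\cR(W^0,W^0)$ is at least $cR_T|a|^2-CT^2$. Adding the two bounds proves (1).

(2) We may assume $n\ge3$. We have $|S_{W^t}|\lesssim\eta|B|$, and Proposition \ref{reyn} gives $|P_{W^0}|\lesssim[W^0]/(r(\eta+\gamma))$. Therefore
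\[
|\cR(W^t,W^0)|\lesssim|B|\int\frac{r[W^0]}{\eta+\gamma}\lesssim|B|(R_T|V|+L_1T).
\]

(3) Let $Q=-P_{e_n}$. Since $S_{e_n}=1$, we have $\cR(W,e_n)=\int QS_W$ and $\kappa=\int Q$. Proposition \ref{reyn} gives $|Q|\lesssim1/(\eta(\eta+\gamma))$, so $\kappa\lesssim R_N$. The reverse inequality is (1) with $W=e_n$.

Let $\Psi(t)=\int_t^\infty\mathsf m^{-1}$ and $\delta_0=\e+\frac12Ax'\cdot x'$. Then $-\dv(m\nabla\Psi(\delta))=\Delta\delta=\tr A+O(r)$, and $\Psi(\delta)=O(1)$ on $\partial\tB_R$. Also $|\Psi(\delta)-\Psi(\delta_0)|\lesssim r^3/m$. Proposition \ref{reyn} with a constant weight and the maximum principle now give
\begin{equation}\label{Qexp}
Q=\frac{\Psi(\delta_0)}{\tr A}+O\Big(\frac1{r(\eta+\gamma)}\Big).
\end{equation}
The leading term is even, so $\int Q\,s\cdot x'=O(R_TT)$. The remainder in \eqref{source} contributes $O(R_TT+|B|)$.

It remains to consider $\int Q\,Bx'\cdot Kx'$. This term vanishes if $n=2$, and it is $O(R_T|B|)=O(|B|)$ if $n\ge4$. Let $n=3$. Up to an error $O(|B|)$, we may replace $Q$ by $\Psi(\delta_0)/\tr A$, and $\tB_R$ by a fixed ellipse $\mathtt E=\{Ax'\cdot x'<c\}\subset\tB_R$. The substitution $x'=A^{-1/2}y$ shows that
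\[
\int_{\mathtt E}\Psi(\delta_0)\,x'\otimes x'\,dx'=I_0A^{-1},\qquad I_0\sim R_T .
\]
We can therefore take $\mathfrak c(B)=I_0\tr(BA^{-1}K)/\tr A$. For a nonzero skew-symmetric $2\times2$ matrix $B$, this trace vanishes if and only if $A^{-1}K$ is symmetric. That is equivalent to $AK=KA$, and hence to $\chi=0$.
\end{proof}

\subsection{The balance of forces}

\begin{lemma}\label{balance}
For every load $\ell$ and every $Z\in\mathscr M$ with $B_Z=0$,
\[
|\cR(W,Z)-\ell(Z)|\lesssim|V_Z|\,(L_2|V|+R_TT+M)+T_Z\,(L_1|V|+M).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. A bound for $\cU^\flat$.} We claim that $\cU^\flat\lesssim w^\flat$, where
\[
w^\flat=w\quad\text{if }n\ge3,\qquad w^\flat=\frac{|V|}r+M\Big(\frac\e\eta+r\Big)+\mu w\quad\text{if }n=2 .
\]
For $n\ge3$ this follows from \eqref{loc1} and Theorem \ref{neck}. For $n=2$ we integrate \eqref{mass}. With $c_0=(\beta+af_1''(0))/A=O(T)$, we can write
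\[
W\cdot N=V-c_0\,\partial_1\delta+g_0,\qquad|g_0|+r|\partial_1g_0|\lesssim T\eta .
\]
Hence
\[
\bar u=c_0+\frac1\delta\Big(\e(\bar u(0)-c_0)-Vx_1-\int_0^{x_1}g_0\Big),\qquad|\bar u(0)-c_0|\lesssim|V|/\sqrt\e+M .
\]
Differentiating this formula once and twice proves the claim.

In every dimension,
\begin{equation}\label{wflat}
\int\frac{w^\flat}r\lesssim L_2|V|+R_TT+M,\qquad\int w^\flat\lesssim L_1|V|+M .
\end{equation}
For $n\ge3$ this uses only $L_1\lesssim1$ and $T\lesssim M$. For $n=2$ it uses the bounds $\int\e r^{-3}\lesssim1$, $\int\mu/r\lesssim R_T$, and $\mu\sqrt{\eta+\gamma}\le r$.

\textbf{Step 2. The force on $\Gamma_1$.} By \eqref{load} and Lemma \ref{outer}, $\ell(Z)=\int\sigma N\cdot Z\,dx'+O(M|Z|)$. Insert \eqref{traction}, and integrate by parts in the term containing $\nabla P$. Using \eqref{P0}, we obtain
\[
\ell(Z)=-\int(P-P_0)S_Z+\int\frac{W'\cdot Z'}{\delta+2\gamma}+O\Big(M|Z|+\int w^\flat[Z]\Big).
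\]
By \eqref{reynolds},
\[
-\int(P-P_0)S_Z=\int m\nabla(P-P_0)\cdot\nabla P_Z=\int m\nabla P_W\cdot\nabla P_Z+\int F\cdot\nabla P_Z .
\]
Since $B_Z=0$, the function $[Z]$ is a weight. Cover $\tB_R$ with bounded overlap by balls $\tB_{r/2}(x_0')$, on each of which $w^\flat$ is comparable to a constant. Then \eqref{flux} and the gradient bound for $P_Z$ in Proposition \ref{reyn} give $\int|F||\nabla P_Z|\lesssim\int w^\flat[Z]$. The lemma follows from \eqref{wflat}.
\end{proof}

\subsection{Proof of Proposition \ref{motion}}

\begin{proof}
First take $Z=e_n$ in Lemma \ref{balance}, and use Lemma \ref{form}(3). Apply \eqref{L2} with a small fixed $\theta$, and recall that $|W|\lesssim M$. For small $\gamma$ and \emph{every} load $\ell$, we obtain
\begin{equation}\label{normal}
|\kappa V-\mathfrak c(B)-\ell(e_n)|\le\tfrac12\kappa|V|+C(R_TT+M).
\end{equation}

Now let $\ell=0$, and take $Z=W^0$ in Lemma \ref{balance}. Since $\cR(W^0,W^0)=\cR(W,W^0)-\cR(W^t,W^0)$, parts (1) and (2) of Lemma \ref{form} give
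\[
R_NV^2+R_TT^2\lesssim L_2V^2+M\big((R_T+L_1)|V|+T\big).
\]
By \eqref{L2} and $|V|\lesssim M$, the term $L_2V^2$ can be dropped when $\gamma$ is small. Young's inequality and \eqref{sizes} then yield
\[
R_TT^2\lesssim M^2\Big(\frac{(R_T+L_1)^2}{R_N}+\frac1{R_T}\Big)\lesssim\frac{M^2}{R_T}.
\]
Thus $T\lesssim\rho_TM$. Inserting this into \eqref{normal}, we get $R_N|V|\lesssim R_T^\chi M$, that is, $|V|\lesssim\rho_NM$.
\end{proof}

\section{Proof of the lower bound}\label{sec6}

We first show that the bounds of Proposition \ref{motion} are attained. No maximum principle is available, so we argue by duality. A superscript $\varphi$ refers to the solution with datum $\varphi$ and no load. A superscript $\ell$ refers to the solution with load $\ell$ and $\varphi=0$. Throughout this section, $\e$ and $\gamma$ are sufficiently small.

\begin{lemma}\label{dual}
For the solution with load $\ell$ and $\varphi=0$, we have $M\lesssim|W^\ell|$. Moreover,
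\begin{equation}\label{obs}
\sup_{\|\varphi\|_{C^2(\partial\Omega)}\le1}|\ell(W^\varphi)|\gtrsim|W^\ell| .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $u$ denotes the original velocity. Let $\sqrt\e\le t\le R/10$. Multiply $\dv\sigma=0$ by $u-W_2$ and integrate over $\cO_t$. The term on $\partial\Omega$ vanishes, because $u=0$ there and the two loads in \eqref{load} cancel. By the slip condition,
\[
E(\cO_t)=\int_{\partial D_1\cap\partial\cO_t}\sigma\nu\cdot W+\int_{\partial\Omega_t\cap\tO}\sigma\nu\cdot(u-W_2),
\]
where $\nu$ points out of $\cO_t$. By Theorem \ref{neck} and Lemma \ref{outer}, the first integral is at most $C_tM|W|$. The surface in the second has area $O(t^n)$. On it, $|u-W_2|\lesssim w$ and $|\sigma|\lesssim w/(t(t^2+\gamma))$. By \eqref{defw} and $|W|\lesssim M$, we conclude that
\[
M^2\le E(\cO_t)\le C_tM|W|+Ct^{n-1}M^2 .
\]
Fixing a small $t$ gives $M\lesssim|W|$.

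Let $\mathfrak a$ be the symmetric bilinear form associated with \eqref{energy}. Since $u^\ell=0$ on $\partial\Omega$, we have $\mathfrak a(u^\varphi,u^\ell)=0$. Integrating by parts in the other order gives the reciprocity relation
\[
\ell(W^\varphi)=-\int_{\partial\Omega}\sigma^\ell\nu\cdot\varphi .
\]
Suppose that \eqref{obs} fails for every choice of the threshold and of the constant. Then there are $\e_j,\gamma_j\to0$ and loads $\ell_j$ with $|W^{\ell_j}|=1$ for which the left side of \eqref{obs} tends to zero.

By the first part and Lemma \ref{outer}, a subsequence of the solutions converges to a solution $(u,p)$ of the Stokes system in the limit $\cO^*$ of the domains $\cO_{R/5}$. Both $u$ and $\sigma$ are continuous up to the boundary. The rigid motions converge to $W_1,W_2$ with $|W_1-W_2|=1$. Since $\gamma_j\to0$, we have $u=W_i$ on $\partial D_i^*\cap\partial\cO^*$.

On $\partial\Omega$ we have $u=0$, and $\sigma\nu$ is orthogonal to every $\varphi$ with zero flux. Thus $\sigma\nu=0$ there after a constant is added to $p$. The extension of $(u,p)$ by zero then solves the Stokes system across $\partial\Omega$. By analyticity, $u=0$ in the connected set $\cO^*$. A rigid motion that vanishes on an open piece of a hypersurface is zero, so $W_1=W_2=0$. This is a contradiction.
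\end{proof}

\begin{lemma}\label{attain}
There is $\varphi$ with $\|\varphi\|_{C^2(\partial\Omega)}\le1$ such that $W^\varphi$ satisfies $|V|/\sqrt\e+|s|\gtrsim\Theta$.
\end{lemma}

\begin{proof}
Consider first a solution with load $\ell$ and $\varphi=0$, so that $M\lesssim|W|$. By \eqref{traction}, \eqref{loc1}, and Theorem \ref{neck},
\begin{equation}\label{crude}
|\ell(Z)|\lesssim|W||Z|+\int\Big(\frac{|V|}r+|W|\Big)\frac{[Z]}{\eta+\gamma},\qquad Z\in\mathscr M .
\end{equation}
If $\ell(e_n)=0$, then \eqref{normal} gives in addition $R_N|V|\lesssim R_T|W|$. We apply these facts to three loads, each time with $\ell(Z)=1$.
\begin{itemize}
\item[---] For $\ell(W)=V$, take $Z=e_n$. Then \eqref{crude} gives $1\lesssim R_N|W^\ell|$.
\item[---] For $\ell(W)=s_1$, take $Z=x_1e_n-x_ne_1$. Then $1\lesssim R_N|V|+R_T|W^\ell|\lesssim R_T|W^\ell|$.
\item[---] For $n=3$ and $\ell(W)=B_{12}$, take $Z=x_2e_1-x_1e_2$. Then $1\lesssim R_T|V|+|W^\ell|\lesssim|W^\ell|$, since $R_T^2\lesssim R_N$.
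\end{itemize}
By \eqref{obs}, each of the inequalities $|V|\gtrsim1/R_N$, $|s|\gtrsim1/R_T$, and (for $n=3$) $|B|\gtrsim1$ holds for some $W^\varphi$ with $\|\varphi\|_{C^2(\partial\Omega)}\le1$.

If $\chi=1$, take the datum with $|B|\gtrsim1$. Then \eqref{normal} and Proposition \ref{motion} give $cR_T\le CR_N|V|+C$. Since $R_T\to\infty$ as $\e+\gamma\to0$, it follows that $|V|\gtrsim R_T/R_N$. In all cases, therefore, one datum gives $|V|\gtrsim\rho_N$ and another gives $|s|\gtrsim\rho_T$. We choose the first if $\rho_N/\sqrt\e\ge\rho_T$, and the second otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $\varphi$ from Lemma \ref{attain}. Below, $o(\cdot)$ refers to the limit $\e+\gamma\to0$. We have $M\lesssim1$, and $w(0')\lesssim\Theta$ by Proposition \ref{motion}. We also have
\begin{equation}\label{small}
\sqrt\e\,(T+|B|)=o(\Theta).
\end{equation}
Indeed, $T\lesssim\Theta$. The twist vanishes if $n=2$, while $|B|\lesssim1$ and $\Theta\gtrsim1/|\ln\e|$ if $n\ge3$.

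\textbf{Step 1. The pressure.} Let $\Xi=|V|+\sqrt\e|s|\gtrsim\sqrt\e\,\Theta$. Let $\xi\ge0$ be a nonzero smooth radial function supported in $\tB_1$, and put
\[
h=\Xi^{-1}\e^{-(n-1)/2}(V+s\cdot x')\,\xi(x'/\sqrt\e).
\]
By parity, $\int(V+s\cdot x')h\gtrsim\Xi$. By \eqref{reynolds},
\[
\int S_Wh=\int(P-P(0'))\dv(m\nabla h)+\int F\cdot\nabla h .
\]
Using \eqref{source} and \eqref{flux}, we deduce
\[
\sqrt\e\,\Theta\lesssim\e(\e+\gamma)\osc_{\tB_{\sqrt\e}}P+\sqrt\e\,(\e+\gamma)\Theta+\e(T+|B|).
\]
By \eqref{small}, the last two terms are $o(\sqrt\e\,\Theta)$. Hence
\begin{equation}\label{oscP}
\osc_{\tB_{\sqrt\e}}P\gtrsim\frac{\Theta}{\sqrt\e\,(\e+\gamma)} .
\end{equation}
Since $\tr\sigma=-np$, this proves the lower bound for the stress.

\textbf{Step 2. The shear.} By \eqref{oscP}, there is $x_*'\in\tB_{\sqrt\e}$ with $|\nabla P(x_*')|\gtrsim\Theta/(\e(\e+\gamma))$. By \eqref{tau}, the values of $\tau$ on $\Gamma_1$ and $\Gamma_2$ over $x_*'$ differ by $\delta\nabla P+O(\Theta)$. Therefore
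\begin{equation}\label{low1}
\|\nabla u\|_{L^\infty(\Omega_R)}\gtrsim\Theta/(\e+\gamma).
\end{equation}

\textbf{Step 3. The stretching.} We show that $\|\nabla u\|_{L^\infty(\Omega_R)}\ge\theta\,\Theta/\sqrt\e$ for a small constant $\theta$. Suppose not, and let $\Lambda\ge1$ be a constant to be chosen. Then $\bar u$ oscillates by at most $C\theta\Lambda\Theta$ on $\tB_{\Lambda\sqrt\e}$. By \eqref{flux} and \eqref{small}, the vector field
\[
\mathbf v=\frac m\delta\nabla P=\tfrac12W'-\bar u+\frac F\delta
\]
oscillates by at most $(C\theta\Lambda+o(1))\Theta$ on this ball. By Step 2, $|\mathbf v(x_*')|\ge c_1\Theta$ for a constant $c_1>0$. Let $\omega=\mathbf v(x_*')/|\mathbf v(x_*')|$. If $\theta\Lambda$ and $\e+\gamma$ are small, then $\mathbf v\cdot\omega\ge c_1\Theta/2$ on $\tB_{\Lambda\sqrt\e}$. Thus $\partial_\omega P$ is positive on $\tB_{\Lambda\sqrt\e}$ and is at least $c\,\Theta/(\e(\e+\gamma))$ on $\tB_{\sqrt\e}$. It follows that
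\[
P(\Lambda\sqrt\e\,\omega)-P(-\Lambda\sqrt\e\,\omega)\ge\frac{c_2\Theta}{\sqrt\e\,(\e+\gamma)} .
\]
On the other hand, Theorem \ref{neck} and \eqref{mono} give
\[
|P(\pm\Lambda\sqrt\e\,\omega)|\le\frac{C_2\Theta}{\Lambda\sqrt\e\,(\e+\gamma)} .
\]
The constants $c_2$ and $C_2$ are independent of $\Lambda$. Choosing first $\Lambda>2C_2/c_2$, then $\theta$, and then $\gamma_1$, we reach a contradiction.

Steps 2 and 3 concern the velocity relative to $D_2$. Its gradient differs from that of the original velocity by $\nabla W_2=O(1)$. This is negligible, because the right side of \eqref{low1} is at least $(\e+\gamma)^{-1/2}$. The proof is complete.
\end{proof}

\appendix

\section{The drag formula}\label{appA}

\begin{proof}[Proof of Theorem \ref{drag}]
When $\varphi=0$ we have $\ell(W^\ell)=E$, so the linear map $\ell\mapsto W^\ell$ is injective and hence bijective. Let $\ell$ be the load with $W^\ell=e_3$. Then $V=1$, $T=0$, and $B=0$, and Lemma \ref{dual} gives $M\lesssim1$. By Lemma \ref{balance} and \eqref{Qexp},
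\[
\ell(e_3)=\kappa+O(|\ln\e|)=\frac1{\tr A}\int_{\bR^2}\Psi(\delta_0)\,dx'+O\big(|\ln\e|+(\e+\gamma)^{-1/2}\big).
\]
A linear change of variables and Fubini's theorem give
\[
\int_{\bR^2}\Psi(\delta_0)\,dx'=\frac{2\pi}{\sqrt{\det A}}\int_\e^\infty\frac{12(t-\e)}{t^2(t+6\gamma)}\,dt=\frac{4\pi}{\gamma\sqrt{\det A}}\Big[\Big(1+\frac\e{6\gamma}\Big)\ln\Big(1+\frac{6\gamma}\e\Big)-1\Big].
\]
This quantity is comparable to $R_N\sim\ln(2+\gamma/\e)/(\e+\gamma)$. Since $|\ln\e|=|\ln(\e+\gamma)|+\ln(1+\gamma/\e)$, the relative error is $O(\sqrt{\e+\gamma})$.
\end{proof}

\end{document}
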